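\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ZZ}{{\bf Z}}

\begin{document}

\title{Periodic Traffic in a Crossbar Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A counterexample is given to the conjecture of Philp and Liu that periodic
packet streams can be sent through a crossbar switch, each packet within its
own period, whenever no port has load above one.
The example has four inputs, four outputs, and synchronous streams of periods
$2$, $3$, and $6$. A variant exists for every load bound above $23/24$.
With arbitrary offsets, the conjecture fails for every pair of distinct periods
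greater than one, and schedulability is NP-hard for periods $3$ and $9$.
On the other hand, the conjecture is shown to be asymptotically true:
load $(1-\sqrt{2/p})^{2}$ suffices when all periods are at least $p\geq 2$,
whatever the size of the switch.
Load $1/2$ suffices for arbitrary periods, which doubles the bound of Giles
and Hajek.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{SCintro}

In real-time scheduling, one often has to decide whether a set of recurring
tasks can share a resource without missing a deadline.
An obvious necessary condition is that the long-run demand should not exceed the
capacity of the resource. The most convenient situation is when this condition
is also sufficient, since a new task can then be admitted or refused after a
single addition.

A classic case is that of Liu and Layland \cite{LL73}.
Suppose that task $e$ needs one time slot of a processor in each of its
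consecutive periods, which are $p_{e}$ slots long.
The sum of the numbers $1/p_{e}$ is called the {\bf load}, or utilization, of
the processor. All deadlines can be met if and only if the load is at most $1$.

In a crossbar switch, a task needs two resources at the same time.
It is a stream of packets from an input port to an output port, and a port can
handle only one packet in a slot. The streams are thus the edges of a bipartite
graph, and the packets sent in one slot form a matching.
If all streams have the same period $p$, then load at most $1$ means degree at
most $p$, and K\H{o}nig's edge-colouring theorem \cite{Konig} provides a
schedule.

Philp and Liu \cite{PL96} studied streams of different periods, and conjectured
that a schedule exists whenever every port has load at most $1$.
This would be a common generalization of the two results above.
Giles and Hajek \cite{GH97} confirmed the conjecture for streams that start
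together and have nested periods, meaning that each period divides all longer
ones. They also proved that load $1/4$ suffices for arbitrary periods and
starting times. As far as we know, the conjecture has remained open, and $1/4$
is the best bound that has been stated for the general case.

Related work allows each packet an arbitrary time window.
The scheduling problem is then NP-complete; see Bonuccelli and Cl\`o
\cite{BC01}. This does not decide the conjecture, whose hypothesis is much more
restrictive. Jahanjou, Rajaraman, and Stalfa \cite{JRS20} used iterative
rounding to convert fractional switch schedules into integral ones, at the price
of enlarging the capacity of the ports. We use rounding of the same type, but
the ports keep their unit capacity.

In this paper we disprove the conjecture, already for streams that start
together. We then examine three natural ways of weakening it.
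Leaving a little spare capacity does not help, as there are counterexamples for
every load bound above $23/24$.
Restricting the set of periods does not help when starting times are arbitrary:
any two distinct periods greater than $1$, nested or not, admit a counterexample.
Requiring long periods does not make the conjecture true either, but it makes it
true in the limit. The admissible load tends to $1$ as the shortest period
grows, at a rate independent of the numbers of ports and streams.
We also raise the general bound from $1/4$ to $1/2$, by applying a theorem of
Aharoni and Haxell \cite{AH00}.

Section~\ref{SCdef} contains the definitions and the statements of the three
main theorems. The counterexample and its variants are described in
Section~\ref{SCsync}. Section~\ref{SCclock} introduces a device that forces a
stream to be served at equal intervals, and Section~\ref{SCtwo} applies it to
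systems with two periods. The bounds on the admissible load are proved in
Section~\ref{SCload}, and Section~\ref{SCrem} records what is left undetermined.

\section{Periodic systems and their schedules}
\label{SCdef}

\subsection{Streams, windows, and loads}

A {\bf system} is a finite bipartite graph, possibly with parallel edges, in
which every edge $e$ has an integer {\bf period} $p_{e}\geq 1$ and an integer
{\bf offset} $o_{e}$ with $0\leq o_{e}<p_{e}$.
The edges are called {\bf streams} and the nodes {\bf ports}.
The two sides of the graph consist of the {\bf inputs} and the {\bf outputs}.
A system is {\bf synchronous} if all offsets are $0$.

The {\bf slots} are the non-negative integers, and $[s,t)$ denotes the set of
slots $s,s+1,\dots ,t-1$. For each $k\geq 0$, stream $e$ has a {\bf packet}
whose {\bf window} is
\[
 [\,o_{e}+kp_{e},\ o_{e}+(k+1)p_{e}\,).
\]
A {\bf schedule} assigns to every packet one slot of its window, so that packets
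with a common port get different slots. A system having a schedule is
{\bf schedulable}. A stream is {\bf active} in the slots assigned to its
packets, and a port is {\bf idle} in a slot if none of its streams is active.

The {\bf rate} of a stream $e$ is $1/p_{e}$.
The {\bf load} $\lambda(v)$ of a port $v$ is the sum of the rates of its
streams, and the load of a system is the largest load of a port.
A {\bf bundle} is a set of parallel streams of offset $0$.
Its rate is the sum of the rates of its members, and it is active when one of
its members is. Every positive rational number is the rate of some bundle.

The conjecture of Philp and Liu says that every system of load at most $1$ is
schedulable. The first theorem refutes it.

\begin{theorem} \label{THsync}
\quad

\noindent {\rm (A)}
There is an unschedulable synchronous system of load $1$ with four inputs, four
outputs, and periods $2$, $3$, and $6$.

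\noindent {\rm (B)}
For every rational $\lambda$ with $23/24<\lambda\leq 1$, there is an
unschedulable synchronous system of load $\lambda$ with four inputs and four
outputs.

\noindent {\rm (C)}
For every $p$, there is an unschedulable synchronous system of load $1$ with
$28$ inputs and $28$ outputs in which all periods are at least $p$.
\end{theorem}

The second theorem determines the sets of periods for which the conjecture holds
with arbitrary offsets. Period $1$ can be disregarded, since at load at most $1$
such a stream shares no port with any other.

\begin{theorem} \label{THtwo}
\quad

\noindent {\rm (A)}
Let $\Pi$ be a set of integers greater than $1$.
Every system of load at most $1$ with periods in $\Pi$ is schedulable if and
only if $|\Pi|\leq 1$.

\noindent {\rm (B)}
It is NP-hard to decide whether a system of load at most $1$ with periods in
$\{3,9\}$ is schedulable.
\end{theorem}

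For an integer $p\geq 2$, let $\lambda^{*}(p)$ be the supremum of the numbers
$\lambda$ such that every system of load at most $\lambda$, with all periods at
least $p$, is schedulable. The third theorem shows that $\lambda^{*}(p)$ tends
to $1$ without ever reaching it.

\begin{theorem} \label{THload}
Let $p\geq 2$ be an integer.

\noindent {\rm (A)}
Every system of load at most $1/2$ is schedulable.

\noindent {\rm (B)}
Every system of load at most $(1-\sqrt{2/p})^{2}$, with all periods at least
$p$, is schedulable.

\noindent {\rm (C)}
There is an unschedulable system of load $1-1/(8p^{2})$ with all periods at
least $p$.
\end{theorem}

\begin{remark}
Theorem~\ref{THtwo}(A) applies to nested pairs such as $\{2,4\}$.
Hence the assumption of a common start cannot be dropped from the theorem on
nested periods mentioned in Section~\ref{SCintro}.
\end{remark}

\subsection{Approach of the proofs}

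In each counterexample we show that a schedule would have to leave ports idle
more often than their loads permit. The following count is used throughout.

\begin{lemma} \label{LMidle}
Fix a schedule of a system and a port $v$.
The number of slots in $[0,T)$ in which $v$ is idle is $(1-\lambda(v))T+O(1)$
as $T\to\infty$. In particular, a port of load $1$ is idle only finitely often.
In a synchronous system, a port of load $1$ is never idle.
\end{lemma}

\begin{proof}
A stream $e$ is active exactly once in each of its windows and in no other slot.
Hence it is active $T/p_{e}+O(1)$ times in $[0,T)$.
Summing over the streams at $v$ gives the formula.
If the system is synchronous and $T$ is a common multiple of the periods, then
the error terms vanish, and this gives the last statement.
\end{proof}

For the positive results we begin with a fractional schedule, in which each
packet is spread evenly over its window. When periods are long, we cut the time
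into frames of about $\sqrt{p/2}$ slots and use rounding only to choose a frame
for each packet. Inside a frame no further capacity is lost, because of the
following theorem.

\begin{theorem}[K\H{o}nig \cite{Konig}] \label{THkonig}
The edge-set of a bipartite graph of maximum degree at most $L$, in which
parallel edges are allowed, can be partitioned into $L$ possibly empty matchings.
\end{theorem}

\section{Synchronous systems: Proof of Theorem~\ref{THsync}}
\label{SCsync}

\subsection{An obstruction modulo three}

Let $G_{0}$ have inputs $u,u_{0},u_{1},u_{2}$ and outputs $v,v_{0},v_{1},v_{2}$,
where subscripts are taken modulo $3$. Its twelve streams all have offset $0$.
For $i=0,1,2$ they are
\[
\begin{array}{c|cccc}
\text{stream} & a_{i}=u_{i}v_{i} & b_{i}=uv_{i} & c_{i}=u_{i}v_{i+1}
 & d_{i}=u_{i}v \\ \hline
\text{period} & 2 & 3 & 6 & 3
\end{array}
\]
The load of $u$ and of $v$ is $\frac13+\frac13+\frac13=1$, and the load of every
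other port is $\frac12+\frac13+\frac16=1$.

\begin{lemma} \label{LMmod3}
There are no perfect matchings $M_{0},M_{1},M_{2},M_{3}$ of $G_{0}$ with the
following two properties.

\noindent {\rm (P1)}
Each $a_{i}$ lies in exactly one of $M_{0},M_{1}$ and in exactly one of
$M_{2},M_{3}$.

\noindent {\rm (P2)}
Each $b_{i}$ and each $d_{i}$ lies in exactly one of $M_{0},M_{1},M_{2}$.
\end{lemma}

\begin{proof}
Suppose that such matchings exist. Since $u$ and $v$ are not adjacent, $M_{t}$
consists of an edge $b_{i(t)}$, an edge $d_{j(t)}$, and two further edges.
Let $\alpha_{t}$ of these two be of type $a$, so that $2-\alpha_{t}$ are of
type $c$.

The two further edges match the inputs $u_{k}$ with $k\neq j(t)$ to the outputs
$v_{k}$ with $k\neq i(t)$. Modulo $3$, the subscripts of these inputs add up to
$-j(t)$, and those of these outputs add up to $-i(t)$.
An edge of type $a$ preserves the subscript, and an edge of type $c$ increases
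it by $1$. Therefore
\[
 2-\alpha_{t}\equiv j(t)-i(t) \pmod 3 .
\]
By (P2), both $i(t)$ and $j(t)$ run through all residues as $t=0,1,2$.
Adding the three congruences, we obtain
\begin{equation} \label{EQmod3}
 \alpha_{0}+\alpha_{1}+\alpha_{2}\equiv 0 \pmod 3 .
\end{equation}
By (P1), we have $\alpha_{0}+\alpha_{1}=\alpha_{2}+\alpha_{3}=3$.
As every $\alpha_{t}$ is at most $2$, it follows that $\alpha_{2}\in\{1,2\}$.
The left-hand side of \eqref{EQmod3} is thus $4$ or $5$, a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{THsync}(A)}
Suppose that $G_{0}$ has a schedule. By Lemma~\ref{LMidle}, no port is ever
idle, so the streams active in slot $t$ form a perfect matching $M_{t}$.
The windows of lengths $2$ and $3$ give (P1) and (P2), contrary to
Lemma~\ref{LMmod3}. \qed

\subsection{Smaller loads and longer periods}

\paragraph{Proof of Theorem~\ref{THsync}(B)}
The streams $b_{1},d_{0},c_{1},c_{2}$ form a perfect matching of $G_{0}$.
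Replace each of them by a bundle whose rate is smaller by $1-\lambda$.
Then every port has load $\lambda$. Suppose that this system has a schedule.

We claim that in every block $[6k,6k+6)$ some port is idle at least once.
Otherwise each slot $6k+t$ of the block determines a perfect matching $M_{t}$ of
$G_{0}$, where a bundle is identified with the edge it replaced.
Property (P1) holds because the streams $a_{i}$ are unchanged.
Each of $b_{0},b_{2}$ lies in exactly one of $M_{0},M_{1},M_{2}$.
As all three matchings cover $u$, the same is true of $b_{1}$.
The same argument at $v$ applies to $d_{0}$.
Hence (P2) holds too, and Lemma~\ref{LMmod3} proves the claim.

By the claim, at most $23$ packets are sent in each block.
But the number of packets sent in the first $k$ blocks is $24\lambda k+O(1)$.
This forces $\lambda\leq 23/24$, a contradiction. \qed

\paragraph{Proof of Theorem~\ref{THsync}(C)}
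Let $T\geq p$ be a positive multiple of $6$. For a stream $e$ of $G_{0}$, put
$m:=6/p_{e}$ and $t_{i}:=T+ip_{e}$ for $i=0,\dots ,m$.
Replace $e$ by a path of bundles
\[
 A_{0},\ B_{1},\ A_{1},\ \dots ,\ B_{m},\ A_{m}
\]
with $2m$ new inner ports. The bundle $A_{i}$ consists of $t_{i}/p_{e}$ streams
of period $t_{i}$, and $B_{i}$ consists of $T-T/p_{e}$ streams of period $T$.
The path has odd length, so the graph remains bipartite.
The rates along the path alternate between $1/p_{e}$ and $1-1/p_{e}$, so all
loads equal $1$. Each side receives $\sum_{e}6/p_{e}=24$ new ports.

Suppose that the new system has a schedule. By Lemma~\ref{LMidle}, no port is
ever idle. In each slot, therefore, exactly one of any two consecutive bundles
of a path is active. It follows that the bundles $A_{0},\dots ,A_{m}$ belonging
to $e$ are active in the same set $Y_{e}$ of slots.
Since $[0,t_{i})$ is the first window of every stream in $A_{i}$, we have
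\[
 |Y_{e}\cap [0,t_{i})|=t_{i}/p_{e} \qquad (i=0,\dots ,m).
\]
Consequently $Y_{e}$ has exactly one element in $[t_{i-1},t_{i})$ for
$i=1,\dots ,m$. The sets $M_{t}:=\{e: T+t\in Y_{e}\}$ are then perfect matchings
of $G_{0}$ satisfying (P1) and (P2), contrary to Lemma~\ref{LMmod3}. \qed

\section{Clocks}
\label{SCclock}

The paths in the last proof impose several constraints on a single set of slots.
When offsets are available, the same idea can force that set to be a residue
class.

Let $p\geq 2$ be an integer and let $0\leq\varepsilon\leq 1/4$ be rational.
A {\bf $p$-clock with slack $\varepsilon$} has ports $z_{0},z_{1},\dots ,z_{2p}$,
lying alternately on the two sides. For $i=0,\dots ,p-1$, the ports $z_{2i}$ and
$z_{2i+1}$ are joined by a stream $e_{i}$ of period $p$ and offset $i$, while
$z_{2i+1}$ and $z_{2i+2}$ are joined by a bundle of rate $1-1/p-\varepsilon$.
When $\varepsilon=0$, each bundle is taken to consist of $p-1$ streams of period
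$p$, and the clock is called {\bf exact}.

We call $z_{0}$ the {\bf light end} and $z_{2p}$ the {\bf heavy end}.
They lie on the same side, and the clock contributes $1/p$ and
$1-1/p-\varepsilon$, respectively, to their loads.
The other ports are {\bf inner}, and have load $1-\varepsilon$.
When a clock is part of a larger system, further streams are attached only to
its ends. Given a schedule, an interval of slots is {\bf regular} if no inner
port of any clock is idle during it.

\begin{lemma} \label{LMclock}
Let $I$ be a regular interval of at least $p$ slots.
For each $p$-clock there is a residue class $X$ modulo $p$ such that, within
$I$, the clock occupies its light end exactly in the slots of $X$, and its heavy
end exactly in the slots outside $X$.
\end{lemma}

\begin{proof}
In every slot of $I$, exactly one of the stream $e_{i}$ and the bundle meeting
at an inner port is active. Hence either all the streams $e_{i}$ are active and
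no bundle is, or all bundles are active and no $e_{i}$ is.
Let $Y\subseteq I$ be the set of slots of the first kind.

An interval $[t,t+p)\subseteq I$ is a window of the stream $e_{i}$ with
$i\equiv t \pmod p$. It therefore contains exactly one element of $Y$.
Comparing two consecutive such intervals, we see that $t\in Y$ if and only if
$t+p\in Y$, whenever both slots lie in $I$.
Thus $Y$ is the intersection of $I$ with a single residue class.
\end{proof}

We call $X$ the {\bf phase} of the clock in $I$.
A stream between two clocks compares their phases.

\begin{lemma} \label{LMcompare}
Let a stream $f$ join ends of two different $p$-clocks, and let $I$ be a window
of $f$ that is regular and has at least $p$ slots.

\noindent {\rm (A)}
If $f$ joins two heavy ends, then the two phases in $I$ are equal.

\noindent {\rm (B)}
If $f$ joins a light end to a heavy end, then the two phases in $I$ are
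different.
\end{lemma}

\begin{proof}
Let $t\in I$ be the slot in which $f$ is active. Neither end of $f$ is occupied
by its clock in this slot. By Lemma~\ref{LMclock}, in case (A) the slot $t$
belongs to both phases, and in case (B) it belongs to exactly one of them.
\end{proof}

For an integer $q\geq 2p$, define a system $S(p,q,\varepsilon)$ as follows.
Take two disjoint $p$-clocks with slack $\varepsilon$.
The first has light end $x$ and heavy end $y$, both of them inputs.
The second has heavy end $w$, an output.
Add two streams $xw$ and $yw$ of period $q$ and offset $0$. Then
\[
 \lambda(x)=\frac1p+\frac1q\leq\frac34, \qquad
 \lambda(y)<\lambda(w)=1-\frac1p-\varepsilon+\frac2q\leq 1-\varepsilon ,
\]
so the system has load $1-\varepsilon$.

\begin{proposition} \label{PRtwoclocks}
If $\varepsilon<1/((4p-2)q)$, then $S(p,q,\varepsilon)$ is not schedulable.
\end{proposition}

\begin{proof}
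Suppose that there is a schedule. No interval $[kq,(k+1)q)$ is regular, for by
Lemma~\ref{LMcompare} the two phases in it would be both equal and different.
Each of these intervals thus contains a slot in which some inner port is idle.
There are $4p-2$ inner ports, so Lemma~\ref{LMidle} applied to $[0,kq)$ gives
\[
 k\leq (4p-2)\,\varepsilon\, kq+O(1).
\]
For large $k$ this contradicts the hypothesis on $\varepsilon$.
\end{proof}

\section{Systems with two periods: Proof of Theorem~\ref{THtwo}}
\label{SCtwo}

\paragraph{Proof of Theorem~\ref{THtwo}(A)}
Suppose first that all periods equal $p$ and the load is at most $1$.
By Theorem~\ref{THkonig}, the streams split into matchings
$M_{0},\dots ,M_{p-1}$. Send each packet of a stream in $M_{r}$ in the unique
slot of its window that is congruent to $r$ modulo $p$. This is a schedule.

Now let $p<q$ be two members of $\Pi$. If $q\geq 2p$, then $S(p,q,0)$ has load
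$1$ and uses only the periods $p$ and $q$.
It is unschedulable by Proposition~\ref{PRtwoclocks}.

If $p<q<2p$, take an exact $p$-clock and an exact $q$-clock, and identify the
heavy end of the first with the light end of the second.
The common port has load $1-1/p+1/q<1$, so the system has load $1$.
Suppose that it has a schedule. By Lemma~\ref{LMidle}, there is a regular
interval of $2q$ slots. By Lemma~\ref{LMclock}, the $q$-clock occupies the
common port in two slots $t$ and $t+q$ of this interval.
Both slots must belong to the phase of the $p$-clock.
Hence $p$ divides $q$, which is impossible. \qed

\paragraph{Proof of Theorem~\ref{THtwo}(B)}
Deciding whether a graph $G$ of maximum degree at most $4$ is $3$-colourable is
NP-complete \cite{GJS76}. Orient $G$ so that all in-degrees and out-degrees are
at most $2$. To do this, join a new node to all nodes of odd degree, orient each
component along an Euler tour, and delete the new node.

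For each node $a$ of $G$, take two exact $3$-clocks.
The first has light end $x_{a}$ and heavy end $y_{a}$, both of them inputs.
The second has heavy end $w_{a}$, an output.
Add a stream $y_{a}w_{a}$ for each node $a$, and a stream $x_{a}w_{b}$ for each
arc $ab$. These added streams, called slow, have period $9$ and offset $0$.
No port meets more than three slow streams, so the load is at most $1$.
We show that the system is schedulable if and only if $G$ is $3$-colourable.

Given a schedule, Lemma~\ref{LMidle} provides a regular interval $[9k,9k+9)$.
By Lemma~\ref{LMcompare}(A), the two clocks of a node have the same phase in
this interval. By Lemma~\ref{LMcompare}(B), adjacent nodes have different
phases. The phases therefore form a proper $3$-colouring.

Conversely, let $a\mapsto r_{a}\in\{0,1,2\}$ be a proper colouring.
In both clocks of $a$, send the packets of the streams $e_{i}$ in slots
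congruent to $r_{a}$ modulo $3$, and give the other two residue classes to the
two streams of each bundle. By Theorem~\ref{THkonig}, the slow streams split
into matchings $N_{0},N_{1},N_{2}$. A stream in $N_{j}$ with output $w_{b}$ is
served in the slots $9k+3j+r_{b}$, $k\geq 0$.
Slow streams with a common port have different values of $j$, so they do not
collide. The clocks leave these slots free at $w_{b}$ and at $y_{b}$.
They also leave them free at $x_{a}$ for each arc $ab$, since $r_{a}\neq r_{b}$.
We have thus obtained a schedule. \qed

\section{The admissible load: Proof of Theorem~\ref{THload}}
\label{SCload}

Part (C) follows at once from Section~\ref{SCclock}.

\paragraph{Proof of Theorem~\ref{THload}(C)}
Take $S(p,2p,\varepsilon)$ with $\varepsilon:=1/(8p^{2})$, where each bundle
consists of $8p^{2}-8p-1$ streams of period $8p^{2}$.
All periods are at least $p$ and the load is $1-\varepsilon$.
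Since $(4p-2)\cdot 2p<8p^{2}$, Proposition~\ref{PRtwoclocks} applies. \qed

\medskip

For Parts (A) and (B) we make the problem finite.
Let $H$ be a common multiple of the periods, and read the slots modulo $H$.
Stream $e$ then has $H/p_{e}$ packets, whose windows are cyclic intervals
partitioning $\ZZ/H\ZZ$. Let $J$ be the finite set of all these packets.
It suffices to assign slots to the members of $J$ without conflict, since
repeating the assignment with period $H$ gives a schedule of the original system.

\subsection{Arbitrary periods}

We use the case of graphs in the Hall-type theorem of Aharoni and Haxell.

\begin{theorem}[Aharoni and Haxell \cite{AH00}] \label{THAH}
Let $(E_{j}:j\in J)$ be a finite family of edge-sets in a graph.
Suppose that, for every non-empty $J'\subseteq J$, the union of the sets $E_{j}$
with $j\in J'$ contains a matching of more than $2(|J'|-1)$ edges.
Then there are pairwise disjoint edges $f_{j}\in E_{j}$, $j\in J$.
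\end{theorem}

\paragraph{Proof of Theorem~\ref{THload}(A)}
Form a bipartite graph whose nodes are the pairs $(v,t)$ of a port and a slot
modulo $H$. For a packet $j$ of a stream $e=uv$, let $E_{j}$ consist of the
$p_{e}$ edges joining $(u,t)$ to $(v,t)$, where $t$ lies in the window of $j$.

Let $J'\subseteq J$ be non-empty. Let each $j\in J'$ contribute the weight
$2/p_{e}$ to every edge of $E_{j}$, where $e$ is the stream of $j$.
Each stream has only one packet whose window contains $t$.
Hence the total weight at a node $(v,t)$ is at most $2\lambda(v)\leq 1$.
The weights thus form a fractional matching of value $2|J'|$.
The matching polytope of a bipartite graph is integral, so the union of these
sets $E_{j}$ contains a matching of at least $2|J'|$ edges.
Theorem~\ref{THAH} now provides pairwise disjoint edges $f_{j}\in E_{j}$, and
their slots form the required assignment. \qed

\subsection{A rounding lemma}

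Suppose that each $j\in J$ has a finite set $O_{j}$ of {\bf options}, these sets
being disjoint. There are two disjoint finite sets of {\bf resources}, and each
option uses exactly one resource from each set.
For a vector $x$ indexed by the options, let $x(r)$ be the sum of its components
over the options using resource $r$.
The next lemma is a special case of the theorem of Kir\'aly, Lau, and Singh
\cite{KLS12} on matroid bases with upper degree bounds.
We include a short proof, based on their counting argument.

\begin{lemma} \label{LMround}
Let $L\geq 1$ be an integer. Suppose that a vector $x\geq 0$ satisfies
\begin{equation} \label{EQassign}
 \sum_{o\in O_{j}}x_{o}=1 \qquad (j\in J)
\end{equation}
and $x(r)\leq L-1$ for every resource $r$.
Then one option can be chosen from each $O_{j}$ so that no resource is used more
than $L$ times.
\end{lemma}

\begin{proof}
Call a resource {\bf crowded} for $x$ if it is used by at least $L+1$ options in
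the support of $x$. Consider the vectors $x\geq 0$ that satisfy \eqref{EQassign}
and have $x(r)\leq L-1$ for each of their crowded resources.
Such vectors exist by hypothesis. Choose one of smallest support, and let
$F:=\{o: 0<x_{o}<1\}$. If $F$ is empty, then a crowded resource would have
$x(r)\geq L+1$. Hence there is none, and $x$ is the required choice.

Suppose that $F$ is non-empty. Let $J_{F}$ be the set of those $j$ for which
$O_{j}$ meets $F$, and let $R$ be the set of crowded resources.
By \eqref{EQassign}, we have $\sum_{o\in F}x_{o}=|J_{F}|$.
For $r\in R$, the sum of $1-x_{o}$ over the options $o\in F$ using $r$ is at
least $(L+1)-(L-1)=2$. Each option uses two resources, and therefore
\begin{equation} \label{EQcount}
 |J_{F}|+|R|\ \leq\ \sum_{o\in F}x_{o}+\sum_{o\in F}(1-x_{o})\ =\ |F| .
\end{equation}
For a vector $d$ supported on $F$, consider the equations
\begin{equation} \label{EQdir}
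 \sum_{o\in O_{j}}d_{o}=0 \quad (j\in J_{F}), \qquad d(r)=0 \quad (r\in R).
\end{equation}
If \eqref{EQcount} is strict, there are fewer equations than unknowns.
If it holds with equality, then both resources of every option in $F$ are
crowded. The equations for the resources of the first set then add up to the
same non-trivial equation as those for the second set, so the equations are
linearly dependent. In both cases \eqref{EQdir} has a solution $d\neq 0$.

By the first group of equations, $d$ has a negative component.
Replace $x$ by $x+\theta d$, with the largest $\theta$ that keeps the vector
non-negative. The support shrinks, so no new resource becomes crowded.
Moreover, \eqref{EQassign} and the values $x(r)$ for $r\in R$ are preserved.
This contradicts the choice of $x$.
\end{proof}

\subsection{Long periods}

\begin{proposition} \label{PRframes}
Let $L\geq 2$ and $p>2(L-1)$ be integers.
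A system with all periods at least $p$ is schedulable if its load $\lambda$
satisfies
\begin{equation} \label{EQframes}
 \lambda\leq\Bigl(1-\frac1L\Bigr)\Bigl(1-\frac{2(L-1)}{p}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Choose $H$ to be a multiple of $L$ as well, and partition $\ZZ/H\ZZ$ into the
{\bf frames} $[kL,(k+1)L)$. A packet $j$ has one option for each frame that lies
entirely in its window. The resources are the pairs of a port and a frame,
divided into two sets according to the side of the port.
An option uses the two resources formed by its frame and the ports of its packet.

At each end of a window, at most $L-1$ slots lie outside the frames contained in
the window. Hence a packet $j$ of stream $e$ has
\[
 |O_{j}|\ \geq\ \frac{p_{e}-2(L-1)}{L}
 \ \geq\ \frac{p_{e}}{L}\Bigl(1-\frac{2(L-1)}{p}\Bigr)\ >\ 0
\]
options. Put $x_{o}:=1/|O_{j}|$ for $o\in O_{j}$.
A frame lies in at most one window of each stream.
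For a resource $r$ with port $v$, we therefore obtain from \eqref{EQframes} that
\[
 x(r)\ \leq\ \frac{L\,\lambda(v)}{1-2(L-1)/p}\ \leq\ L-1 .
\]
By Lemma~\ref{LMround}, every packet can be given a frame inside its window so
that no port has more than $L$ packets in any frame.
By Theorem~\ref{THkonig}, the packets of a frame split into $L$ matchings.
Sending these matchings in the $L$ slots of the frame gives the required
assignment.
\end{proof}

\paragraph{Proof of Theorem~\ref{THload}(B)}
For $p=2$ the bound is $0$ and there is nothing to prove.
For $p\geq 3$, let $L:=\lfloor\sqrt{p/2}\rfloor+1\geq 2$.
Both $1/L$ and $2(L-1)/p$ are then at most $\sqrt{2/p}$, which is less than $1$.
Hence $p>2(L-1)$, and the right-hand side of \eqref{EQframes} is at least
$(1-\sqrt{2/p})^{2}$. Proposition~\ref{PRframes} completes the proof. \qed

\section{Remarks on two remaining questions}
\label{SCrem}

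\subsection{The exact threshold}

We have not determined the largest load that guarantees a schedule for arbitrary
periods. By Theorems \ref{THsync}(B) and \ref{THload}(A), it lies between $1/2$
and $23/24$, both for synchronous systems and for arbitrary offsets.
We do not know whether these two thresholds coincide.
Note also that Theorem~\ref{THAH} has a topological proof, so our argument for
load $1/2$ establishes the existence of a schedule without giving an efficient
algorithm.

\subsection{The rate of convergence}

For long periods, Theorem~\ref{THload} gives
\[
 \frac{1}{8p^{2}}\ \leq\ 1-\lambda^{*}(p)\ \leq\ \sqrt{\frac{8}{p}} .
\]
The order of magnitude of $1-\lambda^{*}(p)$ remains open.
The upper bound balances two losses: one slot per frame is reserved for
rounding, and the incomplete frames at the ends of each window are left unused
by its packet. A different choice of $L$ in Proposition~\ref{PRframes} therefore
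cannot improve the exponent.

\begin{thebibliography}{9}

\bibitem{AH00}
R. Aharoni and P. Haxell,
Hall's theorem for hypergraphs,
{\em Journal of Graph Theory} 35 (2000), 83--88.

\bibitem{BC01}
M. A. Bonuccelli and M. C. Cl\`o,
Scheduling of real-time messages in optical broadcast-and-select networks,
{\em IEEE/ACM Transactions on Networking} 9 (2001), 541--552.

\bibitem{GJS76}
M. R. Garey, D. S. Johnson, and L. Stockmeyer,
Some simplified NP-complete graph problems,
{\em Theoretical Computer Science} 1 (1976), 237--267.

\bibitem{GH97}
J. Giles and B. Hajek,
Scheduling multirate periodic traffic in a packet switch,
in: {\em Conference on Information Sciences and Systems},
Johns Hopkins University, 1997.

\bibitem{JRS20}
H. Jahanjou, R. Rajaraman, and D. Stalfa,
Scheduling flows on a switch to optimize response times,
in: {\em ACM Symposium on Parallelism in Algorithms and Architectures}, 2020.

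\bibitem{KLS12}
T. Kir\'aly, L. C. Lau, and M. Singh,
Degree bounded matroids and submodular flows,
{\em Combinatorica} 32 (2012), 703--720.

\bibitem{Konig}
D. K\H{o}nig,
\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre,
{\em Mathematische Annalen} 77 (1916), 453--465.

\bibitem{LL73}
C. L. Liu and J. W. Layland,
Scheduling algorithms for multiprogramming in a hard-real-time environment,
{\em Journal of the ACM} 20 (1973), 46--61.

\bibitem{PL96}
I. R. Philp and J. W. S. Liu,
SS/TDMA scheduling of real-time periodic messages,
in: {\em International Conference on Telecommunication Systems}, 1996.

\end{thebibliography}

\end{document}
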